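\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\hk}{Hyperk\"{a}hler }
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\sbar}{\overline{\sigma}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\vol}{vol}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{oss}[prop]{Remark}
\newtheorem{ex}[prop]{Example}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\title{Fixed loci of symplectic automorphisms on arbitrary Hyperk\"{a}hler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
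Let $X$ be a Hyperk\"{a}hler manifold of any dimension and deformation type, and let $\varphi$ be a symplectic automorphism of odd prime order $p$. We prove that every component $F$ of the fixed locus satisfies $\codim F\geq p\dim F/\pi^2$. If $F$ is itself a Hyperk\"{a}hler manifold we prove moreover that $\dim F\leq(1+o(1))(1+\dim X/p)$ as $p\to\infty$, uniformly in $X$, which is asymptotically sharp. Along the way we establish an equivariant Hitchin--Sawon formula, and we show that the top Segre number of a non-flat hyperholomorphic bundle on a Hyperk\"{a}hler manifold never vanishes.
\end{abstract}

\section{Introduction}

The goal of this paper is to show that, on any \hk manifold $X$, the fixed locus of a symplectic automorphism of prime order $p$ has dimension at most an absolute constant times $\dim X/p$.

Fixed loci have been the main tool in the study of symplectic automorphisms since the work of Nikulin \cite{nik} and Mukai \cite{muk} on K3 surfaces. For involutions on fourfolds of $K3^{[2]}$-type, Camere \cite{cam} listed the numerical possibilities and Mongardi \cite{mon} proved that only one occurs. Automorphisms of higher order on these fourfolds were treated by Mongardi \cite{mon2} and by H\"ohn and Mason \cite{hm}. In higher dimension, Kamenova, Mongardi and Oblomkov \cite{kmo} computed fixed loci of actions coming from K3 and abelian surfaces, while Beckmann and Oberdieck \cite{bo} described fixed loci in moduli spaces of stable objects. All these works use a known deformation type or special features of dimension four. The latter also underlie the theorem of Jiang and Liu \cite{jl} on cohomologically trivial automorphisms.

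Throughout the paper $X$ is a \hk manifold, that is a simply connected compact K\"ahler manifold such that $H^{2,0}(X)$ is spanned by a symplectic form $\sigma$. Dimensions are complex, and $\dim X=2n$. An automorphism $\varphi$ is symplectic if $\varphi^*\sigma=\sigma$, and $X^\varphi$ denotes its fixed locus.

If $X$ is a Hilbert scheme of points and $\varphi$ comes from the surface, the points of an invariant subscheme can only move in orbits of length $p$. Hence $\dim X^\varphi\leq\dim X/p$. A general $X$ has no underlying surface, and we know of no earlier bound of this kind for it. Our main result says that the same behaviour persists.

\begin{thm}\label{thm:main}
Let $\varphi$ be a symplectic automorphism of odd prime order $p$ of a \hk manifold $X$, and let $F$ be a connected component of $X^\varphi$.
\begin{enumerate}
\item We have
\[\codim F\geq\frac{p}{\pi^2}\dim F.\]
In particular $\dim X^\varphi\leq\frac{\pi^2}{p+\pi^2}\dim X<\frac{10}{p}\dim X$. If $\pi_1(F)$ is finite, then $\codim F\geq\frac{2p}{\pi^2}\dim F$.
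\item If $F$ is a \hk manifold, then
\[\codim F\geq(p-1)\big((1-\varepsilon_p)\dim F-1\big),\qquad\text{where }\varepsilon_p=\frac{\log 28}{\log p}.\]
In particular $\dim F\leq(1-\varepsilon_p)^{-1}(1+\dim X/p)$ for $p>28$.
\end{enumerate}
\end{thm}

For every odd $p$ there are examples of arbitrarily large dimension in which $F$ is \hk and $\dim F=(\dim X+2)/p-2$, see Example \ref{ex:kummer}. Thus the first bound has the right order of magnitude and the second has the right leading constant.

The theorem needs no hypothesis on $b_2(X)$ or on the action of $\varphi$ on cohomology. The essential case is the one in which $\varphi$ acts trivially on $H^2(X,\Z)$, so that lattice theory does not see it. When this action is nontrivial a short argument gives a linear bound, also for $p=2$ (Proposition \ref{prop:h2}). We obtain no bound for involutions acting trivially on $H^2(X,\Z)$.

The proof rests on two results of independent interest. The first concerns hyperholomorphic bundles in the sense of Verbitsky \cite{ver1}. We write $s(E)=c(E)^{-1}$ for the total Segre class.

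\begin{thm}\label{thm:segre}
Let $E$ be a hyperholomorphic bundle on $X$ which is not flat. Then $(-1)^n\int_Xs_{2n}(E)>0$. This holds in particular for the tangent bundle.
\end{thm}

The weak inequality is pointwise, and it is proved for the tangent bundle in \cite[Section 2]{fwwz}. The strict inequality is a global statement. We deduce it from Theorem \ref{thm:nullity}, which also allows reducible holonomy.

For the second result let $N$ be the normal bundle of $F$, let $\Xi=\frac{i}{2\pi}R$ be its normalized curvature, and put
\begin{equation}\label{eq:tau}
\tau_F=\td(F)^{1/2}\left(\frac{\det_N(1-\varphi\, e^{\Xi})}{\det_N(1-\varphi)}\right)^{-1/2}\in H^*(F,\mathbb{C}).
\end{equation}
Up to a constant, this is the square root of the integrand in the holomorphic Lefschetz formula.

\begin{thm}\label{thm:hs}
There is a constant $\kappa>0$, depending only on $(X,\sigma)$, with the following property. For every symplectic automorphism $\varphi$ of finite order and every component $F$ of $X^\varphi$, of dimension $2m$,
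\[\int_F\tau_F\,e^{t(\sigma+\sbar)}=(\kappa+t^2)^m\int_Fe^{\sigma+\sbar}.\]
\end{thm}

For $\varphi=Id$ this is the formula of Hitchin and Sawon \cite{hs} and Nieper-Wi\ss kirchen \cite{nw}. What matters for us is that the right hand side does not depend on the eigenvalues of $\varphi$ on $N$.

Section \ref{sec:prel} collects preliminaries on curvature, and Section \ref{sec:null} proves Theorem \ref{thm:segre}. In Section \ref{sec:eigen} we study the eigenbundles of $\varphi$ and prove the first part of Theorem \ref{thm:main}. Section \ref{sec:hs} proves Theorem \ref{thm:hs}. In Section \ref{sec:vol} we prove the second part of Theorem \ref{thm:main} by bounding the volume of $F$ from both sides.

\section{Preliminaries}\label{sec:prel}
\subsection{Hyperk\"{a}hler metrics and fixed loci}

Fixed loci need not be simply connected or irreducible, so we work in a larger class of manifolds.

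\begin{defn}
An \emph{$\HH$-manifold} is a connected Riemannian manifold with two parallel anticommuting orthogonal complex structures $I,J$. We regard it as a complex manifold through $I$. A compact $\HH$-manifold is \emph{split} if it is a product $D\times Z$, where $D$ is a flat torus, $Z=\prod Z_i$ and each $Z_i$ is a \hk manifold.
\end{defn}

An $\HH$-manifold is Ricci-flat, hence real analytic, so its local holonomy groups coincide with its restricted holonomy group. A compact $\HH$-manifold has a split finite cover, its holomorphic forms are parallel, and each factor $Z_i$ has irreducible holonomy \cite{beau}.

Let $\varphi$ be a symplectic automorphism of $X$ of finite order. We give $X$ the Ricci-flat metric in a $\varphi$-invariant K\"ahler class. Then $\varphi$ preserves the metric, $I$ and $J$, so the components $F$ of $X^\varphi$ are totally geodesic $\HH$-manifolds. If $\varphi$ has order $p$ there is a parallel decomposition
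\[T_X|_F=\bigoplus_{a\in\Z/p}N_a,\qquad N_0=T_F,\]
where $\varphi$ acts on $N_a$ by $e^{2\pi ia/p}$. The form $\sigma$ identifies $N_{-a}$ with the dual of $N_a$. We put $\rho_a=\rk N_a$, so that $\codim F=\sum_{a\neq0}\rho_a$.

\begin{ex}\label{ex:kummer}
Let $S$ be an abelian surface, let $p$ be an odd prime and let $n+1=p(m+1)$ with $m\geq1$. Translation by a point $t$ of order $p$ induces a symplectic automorphism of the generalized Kummer variety $X=K_n(S)$. The invariant subschemes are the preimages of the subschemes of length $m+1$ of $S'=S/\langle t\rangle$. Hence every fixed component is a fibre of the summation map $S'^{[m+1]}\to S'$. It is a \hk manifold of dimension $2m=(\dim X+2)/p-2$.
\end{ex}

\subsection{Curvature}

Let $Y$ be an $\HH$-manifold of dimension $2m$, with holomorphic tangent bundle $T$ and Hermitian metric $h$. We identify $T$ with the real tangent bundle when convenient. The structure $J$ gives a parallel antilinear map $j:T\to T$ with $j^2=-1$, and we normalize the symplectic form by $\sigma(u,jv)=h(u,v)$.

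For a $(0,1)$-form $\beta$ define a $(0,1)$-form $\beta'$ by $\beta'(\overline u)=-\overline{\beta(\overline{ju})}$. A $(0,2)$-form $e$ is \emph{semipositive} if at each point it is a sum of terms $\beta\wedge\beta'$. We identify it with the quaternionic Hermitian form
\[e(u)=e(\overline u,\overline{ju})=\sum\big(|\beta(\overline u)|^2+|\beta(\overline{ju})|^2\big).\]
For instance $\sbar$ corresponds to the metric. We write $\rk e$ for the rank over $\HH$. Diagonalizing $e$ shows that $e^l\,\sbar^{m-l}\sigma^m\geq0$ for $l\leq m$, and that this form vanishes exactly when $e^l=0$, that is when $l>\rk e$.

Suppose that $Y$ is compact and that $e$ is semipositive and $\dbar$-closed. Its harmonic representative $[e]$ is its projection on parallel tensors, which is obtained by averaging over the holonomy bundle. Therefore $[e]$ is semipositive, and it vanishes on a parallel subbundle only if $e$ does. Moreover
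\begin{equation}\label{eq:rank}
\rk[e]\leq\max_Y\rk e,
\end{equation}
because $[e]^l$ is the harmonic representative of $e^l$.

For $u,v,w\in T$ consider the $(0,1)$-form $A(u,v,w)=\sigma(R(\cdot,u)v,w)$. It is symmetric in $u,v,w$, and $A$ is $\dbar$-closed. Since $R$ commutes with $J$ and is $J$-invariant as a $2$-form, we have
\begin{equation}\label{eq:real}
A(ju,jv,jw)=A(u,v,w)',\qquad R(\overline{ju},v)=R(\overline{jv},u).
\end{equation}
With $e_i$ a unitary basis of $T$, put
\[Q(u,v;w,z)=\sum_iA(u,v,e_i)\wedge A(w,z,je_i).\]
The basic fact of Rozansky--Witten theory \cite{rw,kap} is the Jacobi identity
\begin{equation}\label{eq:jacobi}
Q(u,v;w,z)+Q(u,w;v,z)+Q(u,z;v,w)\equiv0.
\end{equation}
Here $\equiv$ means equality of tensor-valued forms on $Y$ up to a $\dbar$-exact one.

The form $\Theta_Y=\sum_{i,k}Q(e_i,e_k;je_i,je_k)$ is $\dbar$-closed and semipositive. Its kernel consists of the $u$ such that $A$ vanishes on $\overline u$ and $\overline{ju}$. If $Y$ is a \hk manifold it is not flat, so
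\begin{equation}\label{eq:theta}
[\Theta_Y]\text{ is a positive multiple of }\sbar.
\end{equation}
By \eqref{eq:rank} and analyticity, $\Theta_Y$ is then nondegenerate on a dense open set.

\begin{lem}\label{lem:cubic}
Let $c$ be a symmetric trilinear form on $T_x$, and write $c_{v,w}=c(v,w,\cdot)$. If the Hermitian product $(c_{v,v},c_{jv,jv})$ vanishes for all $v$, then $c=0$.
\end{lem}
\begin{proof}
The expression $(c_{v,v},c_{jv,jv})$ is a holomorphic quartic in $v$. The coefficient of $t$ at $v+tw$ and the coefficient of $t^2$ at $v+t\,jv$ give
\begin{gather}
(c_{v,w},c_{jv,jv})+(c_{v,v},c_{jv,jw})=0,\label{eq:pol1}\\
|c_{v,v}|^2+|c_{jv,jv}|^2=4|c_{v,jv}|^2.\label{eq:pol2}
\end{gather}
Suppose $c\neq0$. Choose a unit vector $v$ such that $M=c(v,v,v)>0$ is the maximum of $|c(u,u,u)|$ on the unit sphere. The first and second order conditions give $c_{v,v}=M\,h(\cdot,v)$ and $|c(v,w,w)|\leq\frac M2|w|^2$ for $w\perp v$. Hence $|c(v,w,z)|\leq\frac M2|w||z|$ for all $w$ and all $z\perp v$.

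The hypothesis now says that $c_{jv,jv}(v)=0$. So the first term of \eqref{eq:pol1} equals $c(v,w,z)$, with $z\perp v$ and $|z|=|c_{jv,jv}|$. The second term is $M\,\overline{c_{v,jv}(jw)}$. As $w$ is arbitrary, we get $2|c_{v,jv}|\leq|c_{jv,jv}|$. Then \eqref{eq:pol2} gives $M=0$, a contradiction.
\end{proof}

A \emph{flat} in $Y$ is an isometric immersion $f:\HH^d\to Y$ commuting with $I$ and $J$.

\begin{oss}\label{oss:bounded}
A form with constant coefficients on $\HH^d$ which is $\dbar$ of a bounded form is zero. This follows by averaging over large balls.
\end{oss}

\begin{lem}\label{lem:flat}
Let $f$ be a flat in a compact $\HH$-manifold, and let $W\subset f^*T$ be a parallel $j$-invariant subbundle with zero curvature. If $u,v,w$ are parallel sections of $W$, then $f^*A(u,v,w)$ has constant coefficients. If $W=f^*T$, then $f^*A=0$.
\end{lem}
\begin{proof}
The form $\beta=f^*A(u,v,w)$ is bounded. By \eqref{eq:real} both $\beta$ and $\beta'$ are $\dbar$-closed. The contraction of $\dbar\beta'$ with the dual of $\sbar$ is a nonzero multiple of the conjugate of $\dbar^*\beta$. So the coefficients of $\beta$ are bounded harmonic functions, hence constant.

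For the second claim we may assume $d=1$. In coordinates with $\partial_2=j\partial_1$ we have $f^*A=c\,d\overline z_1+\tilde c\,d\overline z_2$, where $c$ is constant and $\tilde c(u,v,w)=-\overline{c(ju,jv,jw)}$. Then
\[f^*Q(v,v;v,v)=2\,(c_{v,v},c_{jv,jv})\,d\overline z_1\wedge d\overline z_2.\]
This vanishes by \eqref{eq:jacobi} and Remark \ref{oss:bounded}, and Lemma \ref{lem:cubic} applies.
\end{proof}

\section{Curvature of hyperholomorphic bundles}\label{sec:null}

A \emph{hyperholomorphic bundle} on an $\HH$-manifold $Y$ is a Hermitian bundle $E$ with a unitary connection whose curvature $R$ is invariant under $I$ and $J$. Such a connection is Yang--Mills, hence real analytic in suitable local frames. Our main examples are the bundles $N_a$ on $F$.

For $v\in E_x$ let $\eta_v=\frac{i}{2\pi}h(Rv,v)$. This is a real $2$-form, and its kernel $K_v\subset T_x$ is a quaternionic subspace. In this section we describe $K_v$ for general $v$.

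\begin{thm}\label{thm:nullity}
Let $E$ be a hyperholomorphic bundle on a split compact $\HH$-manifold $Y=D\times Z$. For all $x$ in a nonempty open subset of $Y$ there is $v\in E_x$ such that $K_v=K'\oplus K^0$, where:
\begin{enumerate}
\item $K'$ is the sum of the tangent spaces of some of the factors $Z_i$, and $R(T_{Z_i},\cdot)=0$ on $Y$ for each of these factors.
\item $K^0$ is a quaternionic subspace of $T_D$, and the pullback of $E$ to the flat $x+K^0$ has zero curvature.
\end{enumerate}
\end{thm}

We begin with a local lemma. Let $q:U\to Y$ be a submersion and let $\mathcal K\subset TU$ be a foliation. Suppose that $dq$ maps $\mathcal K$ isomorphically onto a quaternionic subbundle $K\subset q^*T$. For $W\in TU$ and $V\in K$ put $b(W,V)=(\nabla_WV)^\perp$. This is a tensor, and it is $\HH$-linear in $V$.

A \emph{variation field} is a normal field along the universal cover of a leaf which is locally of the form $\xi=(dq\,W)^\perp$, with $[W,\mathcal K]\subset\mathcal K$. Variation fields form a finite dimensional space, and they span the normal bundle $K^\perp$ at each point.

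\begin{lem}\label{lem:foliation}
The leaves are totally geodesic in $Y$. A variation field satisfies $\nabla_V\xi=b(W,V)$ for $V\in K$. In particular $\nabla\xi$ is $\HH$-linear and $\nabla^*\nabla\xi=0$ along the leaf.
\end{lem}
\begin{proof}
Let $V$ be a section of $\mathcal K$. Since the connection on $Y$ is torsion free,
\[\nabla_V(dq\,W)-\nabla_W(dq\,V)=dq[V,W]\in K.\]
Taking $W$ in $\mathcal K$ shows that $b$ is symmetric on $K\times K$. A symmetric map which is $\HH$-linear in one variable vanishes, because $IJ\,b(W,V)=b(IW,JV)=JI\,b(W,V)$. So the leaves are totally geodesic, and the displayed formula gives $\nabla_V\xi=b(W,V)$. Thus $\xi$ is a holomorphic section of $K^\perp$. This bundle is hyperholomorphic on the leaf, so its mean curvature vanishes and $\nabla^*\nabla\xi=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nullity}]
Let $q:\mathbb P(E)\to Y$ be the bundle of lines and let $\eta$ be the Chern form of the tautological line bundle. At the point $[v]$, with $|v|=1$, it is the sum of $\eta_v$ on the horizontal space and of a nondegenerate form on the vertical space. Let $U$ be the open set where $\eta$ has its maximal rank $2r$. As $\eta$ is closed, $\mathcal K=\ker\eta$ is a foliation of $U$. It is the horizontal lift of $K_v$, so Lemma \ref{lem:foliation} applies. We may assume $\mathcal K\neq0$.

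\emph{Step 1: the leaves are complete.} This is the usual behaviour of nullity foliations, compare \cite{maltz}. Let $V$ be a section of $\mathcal K$ near $z\in U$, and suppose that the geodesic of the leaf with initial velocity $V(z)$ is defined on $[0,t_0)$. For $z'$ near $z$ and all real $t$, let $\Psi_t(z')$ be the horizontal lift of the geodesic of $Y$ with initial velocity $dq\,V(z')$.

If $t<t_0$ and $z'$ is close enough to $z$, this curve is tangent to $\ker\eta$ up to time $t$. Cartan's formula gives $(\Psi_t^*\eta)_z=\eta_z$, and by continuity this holds for $t=t_0$. Hence $\eta$ has rank $2r$ at $\Psi_{t_0}(z)$. This point lies in $U$, and the geodesic extends.

\emph{Step 2: the leaves have flat normal bundle.} For $z\in U$ let $L_z$ be the universal cover of the leaf, based at $z$. Let $\mathcal N\subset K^\perp$ be the orthogonal complement of the parallel normal fields on $L_z$, and let $\mathcal V$ be the space of $\mathcal N$-components of variation fields. Put $w(z)=0$ if $\mathcal N=0$, and otherwise
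\[w(z)=\inf_{0\neq\xi\in\mathcal V}\int_{B(z,1)}\frac{|\nabla\xi|^2}{|\xi|^2}.\]
This is a measurable function on $U$. It is positive where $\mathcal N\neq0$. Indeed, otherwise Fatou's lemma and the finite dimensionality of $\mathcal V$ give a nonzero $\xi\in\mathcal V$ which is parallel on a ball. By analyticity $\xi$ is parallel on $L_z$, against the definition of $\mathcal N$.

Fix $0\neq\xi\in\mathcal V$ and $\epsilon>0$, and put
\[u=\tfrac12\log(|\xi|^2+\epsilon),\qquad g=\frac{|\nabla\xi|^2}{|\xi|^2+\epsilon}.\]
The adjoint $(\nabla\xi)^*$ is $\HH$-linear, so it sends the orthogonal vectors $\xi,I\xi,J\xi,IJ\xi$ to vectors of equal length. This gives $|\nabla u|^2\leq g/4$. Since $\nabla^*\nabla\xi=0$, we get $\Delta u=g-2|\nabla u|^2\geq g/2$. For a cutoff function $\chi\geq0$, integration by parts yields $\int\chi^2g\leq2\int\chi|\nabla\chi|\sqrt g$, hence $\int\chi^2g\leq4\int|\nabla\chi|^2$. Letting $\epsilon\to0$ we obtain
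\[\int_{B(z,s)}\frac{|\nabla\xi|^2}{|\xi|^2}\leq\frac{4}{s^2}\vol B(z,2s).\]

The manifold $L_z$ is complete and Ricci-flat. By the Bishop--Gromov inequality its unit balls have bounded volume, so $\int_{B(z,s)}w\leq Cs^{-2}\vol B(z,4s)$ for $s\geq1$. The same inequality gives $\vol B(z,4s)\leq C\vol B(y,s)$ for $y\in B(z,s)$. Here $C$ depends only on the dimension. Therefore
\begin{equation}\label{eq:average}
\int_{B(z,s)}\frac{w(y)}{\vol B(y,s)}\,dy\leq\frac{C^2}{s^2}.
\end{equation}

The form $\eta^r$ defines a holonomy invariant transverse measure. Let $\mathfrak m$ be its product with the Riemannian measure of the leaves. Up to a constant, $\mathfrak m$ is the absolute value of the product of $\eta^r$ and a power of the K\"ahler form of $Y$. So $\mathfrak m$ is finite, and it is positive on open subsets of $U$.

Invariance of the transverse measure implies the mass transport principle: for $f\geq0$, the integral $\int_U\int_{L_z}f(z,y)\,dy\,d\mathfrak m(z)$ over leafwise homotopy classes of paths is unchanged when the two endpoints are exchanged. This is Fubini's theorem in chains of foliation charts, see \cite{con}. Integrating \eqref{eq:average} over $z$ thus gives $\int_Uw\,d\mathfrak m\leq C^2\mathfrak m(U)/s^2$ for all $s\geq1$. Hence $w=0$ almost everywhere. By continuity, $K^\perp$ is flat along every leaf.

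\emph{Step 3: splitting of $K_v$.} By \eqref{eq:theta}, applied to the $Z_i$, the kernel of $\Theta_Y$ equals $T_D$ on a dense open subset of $Y$. Let $U'$ be a connected component of the part of $U$ lying over this subset. For $z\in U'$ write the de Rham decomposition as $L_z=L'\times\HH^d$, where $L'$ has no parallel $1$-forms. Let $K=K'\oplus K^0$ be the corresponding splitting.

By Step 2 the pullback of $T$ to $\HH^d$ has zero curvature. Lemma \ref{lem:flat} gives $K^0\subset\ker\Theta_Y=T_D$. The projection $L'\to D$ has parallel differential, so $K'\subset T_Z$. It follows that $K'=K\cap q^*T_Z$ is a smooth subbundle on $U'$.

In a parallel frame of $K^\perp$, the Hessian of a variation field $\xi$ is symmetric and $\HH$-linear in one variable. So it is zero, $\nabla\xi$ is parallel, and $\nabla\xi$ vanishes on $K'$. By Lemma \ref{lem:foliation} we get $b(W,K')=0$ for all $W\in TU'$. Since $q^*T_Z$ is parallel, $K'$ is parallel on $U'$. Hence $K'$ is invariant under holonomy, and it is a fixed sum of bundles $T_{Z_i}$. As $\eta_v(K',\cdot)=0$ for an open set of vectors $v$, analyticity gives $R(K',\cdot)=0$ on $Y$.

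\emph{Step 4: flatness along $K^0$.} Fix $x\in q(U')$. Let $H\subset T_D$ be any quaternionic subspace, and let $D_H$ be the closure of its image in $D$, a real subtorus. For $y\in x+D_H$ let $E^H_y\subset E_y$ be the space of vectors which extend to parallel sections on the flat $y+H$.

By analyticity, $E^H_y$ is the common kernel of $R|_{H\times H}$ and of its iterated derivatives along $H$. Its dimension is upper semicontinuous and constant on the dense orbits of $H$, hence constant. So $E^H$ is a smooth subbundle on $x+D_H$. Let $\Pi$ be the orthogonal projection onto it.

Let $V$ run through an orthonormal real basis of $H$, and let $W$ be a constant vector field on $D_H$. Invariance of $R$ under $J$ gives $\sum_VR(V,IV)=0$. Invariance under $I$ and the Bianchi identity then give
\[\sum_V\nabla_VR(V,W)=\sum_V\nabla_VR(IV,IW)=-\frac12\sum_V\nabla_{IW}R(V,IV)=0.\]
Since $\nabla_V\Pi=0$, we have $\nabla_V\nabla_W\Pi=[R(V,W),\Pi]$, and so $\sum_V\nabla_V^2\nabla_W\Pi=0$. Integrating by parts on $x+D_H$, we find that $\nabla_W\Pi$ is parallel along $H$. Hence it preserves $E^H$. Being the derivative of a projection, it also maps $E^H$ into its orthogonal complement. So it vanishes on $E^H$, and $E^H$ is parallel on $x+D_H$.

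The subbundle $E^H$ is preserved by all parallel endomorphisms. It is therefore a sum of isotypic components for the holonomy of $E|_{x+D_H}$. There are countably many subtori, so only countably many subspaces $E_x^H$ occur as $H$ varies.

Choose $[v]\in U'$ over $x$ outside those $E_x^H$ which are different from $E_x$, and let $K^0\subset K_v$ be as in Step 3. Along $x+K^0$ the tautological line is parallel and has zero curvature, so $v\in E_x^{K^0}$. Hence $E_x^{K^0}=E_x$.
\end{proof}

We now turn to Segre classes. Let $\dim Y=2m$ and let $\omega$ be a real $2$-form invariant under $I$ and $J$. Its eigenvalues with respect to the K\"ahler form come in pairs $\pm\lambda_k$. Hence
\begin{equation}\label{eq:delta}
\frac{(i\omega)^{2m}}{(2m)!}=\delta(\omega)\vol,\qquad\text{with }\delta(\omega)=\prod_k\lambda_k^2\geq0.
\end{equation}
Let $\mathbb E$ denote expectation and let $v$ be a standard complex Gaussian vector in $E_x$. Then
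\begin{equation}\label{eq:gauss}
\det(1-it\,\Xi)^{-1}=\mathbb E\,\exp(it\,\eta_v),\qquad\text{where }\Xi=\tfrac{i}{2\pi}R.
\end{equation}
In particular $(-1)^m\int_Ys_{2m}(E)=\int_Y\mathbb E\,\delta(\eta_v)\vol$.

\begin{proof}[Proof of Theorem \ref{thm:segre}]
Apply Theorem \ref{thm:nullity} to $Y=X$. There is no torus factor and $E$ is not flat, so $K_v=0$ for some $v$. Then $\delta(\eta_v)>0$, and the last integral is positive.
\end{proof}

\section{Action of automorphisms on the normal bundle}\label{sec:eigen}

The ranks $\rho_a$ will be bounded from below by the following principle: a sum of $\rho$ decomposable $2$-forms has vanishing $(\rho+1)$-th power. Its simplest use is the next statement.

\begin{prop}\label{prop:h2}
Let $\varphi$ be a symplectic automorphism of prime order $p$ acting nontrivially on $H^2(X,\Z)$, and let $F$ be a component of $X^\varphi$. Then $\codim F\geq\dim F$ if $p=2$, and $\codim F\geq\frac{p-1}{2}\dim F$ if $p$ is odd.
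\end{prop}
\begin{proof}
Every primitive $p$-th root of unity is an eigenvalue of $\varphi$ on $H^1(T_X)\cong H^{1,1}(X)$. The pairing $H^1(T_X)^{\otimes2}\to H^2(\mathcal O_X)$ induced by $\sigma$ is invariant, and it is a nonzero multiple of the Beauville--Bogomolov form. So there are eigenvectors $\alpha,\beta$ with any prescribed pair of inverse nontrivial eigenvalues and with $\sigma(\alpha,\beta)=[\sbar]$.

Let $\dim F=2m$. Restricting to $F$ we obtain, for each $a\neq0$, classes $\alpha\in H^1(N_a)$ and $\beta\in H^1(N_{-a})$ with $\sigma(\alpha,\beta)^m\neq0$. For Dolbeault representatives, $\sigma(\alpha,\beta)$ is a sum of $\rho_a$ decomposable forms. Hence $\rho_a\geq m$. If $p=2$ we can take $\beta=\alpha$, and then $\rho_1/2$ decomposable forms suffice.
\end{proof}

Equality holds for the K3 surface fixed by the involutions of \cite{mon}, and for the abelian surface fixed by Namikawa's automorphism of order $3$ \cite{nami}.

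In general there are no such classes $\alpha,\beta$, and we use the curvature in their place. For the rest of this section $p$ is an odd prime, $\dim F=2m>0$, and $Y=D\times Z$ is a split finite cover of $F$. We pull back to $Y$ the bundles $N_a$ and the forms $A,Q$ of $X$. Their arguments still range over all of $\bigoplus N_a$. As $A$ is $\varphi$-invariant, $A(N_a,N_b,N_c)=0$ unless $a+b+c=0$. Define
\[\ell(a,b)=\sum_{u,v}Q(u,v;ju,jv)=\sum_{u,v,w}A(u,v,w)\wedge A(u,v,w)',\]
where $u,v,w$ run through unitary bases of $N_a,N_b,N_{-a-b}$. This form is $\dbar$-closed and semipositive. It is symmetric in the triple $(a,b,-a-b)$, and $\ell(-a,-b)=\ell(a,b)$. We put $e_a=\ell(a,-a)$. The kernel of $e_a$ consists of the tangent vectors $u$ of $Y$ such that $R(u,\cdot)=0$ on $N_a$.

\begin{prop}\label{prop:upper}
For $a\neq0$ we have $\rk e_a\leq2\rho_{2a}$ at every point of $Y$. If $D$ is a point, then $\rk e_a\leq\rho_{2a}$.
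\end{prop}
\begin{proof}
Put $l=\rho_{2a}+1$. For $v\in N_a$ and $w\in N_{-a}$ the Jacobi identity reads
\begin{equation}\label{eq:double}
Q(v,v;w,w)\equiv-2\,Q(v,w;v,w).
\end{equation}
On the left the contracted index runs through $N_{-2a}$. So this side is a sum of $\rho_{2a}$ decomposable forms, and its $l$-th power is zero. On the right the contracted index runs through $N_0$. By \eqref{eq:real} the form
\[k_v=-Q(v,jv;v,jv)=\sum_{z}A(v,jv,z)\wedge A(v,jv,z)',\]
with $z$ in a unitary basis of $N_0$, is semipositive. Its kernel is the space $K_v$ of Section \ref{sec:null}, for the bundle $E=N_a$.

By \eqref{eq:double}, $Q(v,w;v,w)^l$ is an exact form with values in the polynomials on $N_a\oplus N_{-a}$. Setting $w=jv$ and averaging over the unit sphere of $N_a$ is a parallel linear functional on these polynomials. So the average of $k_v^l$ is exact. If $l\leq m$, multiply it by $\sbar^{m-l}\sigma^m$ and integrate over $Y$. The integrand is nonnegative, so $k_v^l=0$ for all $v$. For $l>m$ this is trivial. We conclude that
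\begin{equation}\label{eq:codimK}
\codim_\HH K_v\leq\rho_{2a}\quad\text{for all }v\in N_a.
\end{equation}

Now take $x$ and $v$ as in Theorem \ref{thm:nullity}. By analyticity it suffices to bound $\rk e_a$ at these points $x$. The form $e_a$ vanishes on $K'$. In view of \eqref{eq:codimK}, it remains to prove that $e_a|_{K^0}$ has rank at most $\rho_{2a}$.

We pull everything back to the flat $x+K^0$. There $N_0\oplus N_a\oplus N_{-a}$ has zero curvature, and we only use its parallel sections. By Lemma \ref{lem:flat}, the endomorphisms
\[P(u,z)=R(\overline{ju},z)|_{N_a},\qquad u\in K^0,\ z\in N_0,\]
are parallel. They are bilinear in $(u,z)$, and $P(u,z)^*=-P(ju,jz)$ by \eqref{eq:real}. We claim that they are simultaneously diagonalizable.

Since $K^0\subset T_D$, the form $A(z,z,\cdot)$ vanishes on the flat. The Jacobi identity for $(z,z,v,w)$ and Remark \ref{oss:bounded} then give $Q(z,v;z,w)=0$ for all $v\in N_a$ and $w\in N_{-a}$. This says that $[P(u_1,z),P(u_2,z)]=0$ for all $u_1,u_2,z$. Put $P_1=P(u,z)$ and $P_2=P(ju,z)$. Replacing $z$ by $z+t\,jz$ gives $[P_1+tP_2^*,P_2-tP_1^*]=0$, hence
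\[[P_1,P_2]=0,\qquad[P_1,P_1^*]+[P_2,P_2^*]=0.\]
Let $y$ be a common eigenvector of $P_1,P_2$. After subtracting scalars we have $P_1y=P_2y=0$, and the second equation gives $P_1^*y=P_2^*y=0$. By induction on the dimension, $P_1$ is normal. Polarizing the identity $[P(u,z),P(u,z)^*]=0$ in $u$ and in $z$ gives $[P(u_1,z_1),P(u_2,z_2)^*]=0$. The family is closed under adjoints, so the claim follows.

Let $v_i$ be a parallel unitary basis of $N_a$ made of common eigenvectors. On the flat we have $A(v_i,jv_k,\cdot)=0$ for $i\neq k$. So \eqref{eq:double} gives
\[\sum_{i,k}Q(v_i,v_i;jv_k,jv_k)=2\sum_ik_{v_i}+\dbar\beta=2e_a+\dbar\beta,\]
with $\beta$ bounded. The left hand side equals
\[\sum_y\Big(\sum_iA(v_i,v_i,y)\Big)\wedge\Big(\sum_kA(jv_k,jv_k,jy)\Big),\]
where $y$ runs through a unitary basis of $N_{-2a}$. It is closed and bounded, and its $l$-th power is zero. Therefore the constant form $e_a^l$ is $\dbar$ of a bounded form on the flat. It vanishes by Remark \ref{oss:bounded}.
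\end{proof}

We must now show that many of the forms $e_a$ have large rank. Put $\lambda(a,b)=[\ell(a,b)]$. These forms are parallel, and we regard them as quaternionic Hermitian forms on one tangent space of $Y$. Put
\[\mu_a=\sum_{b:\,(a,b)\neq(0,0)}\lambda(a,b),\qquad M=\sum_{a\neq0}\mu_a.\]
Note that $\mu_{-a}=\mu_a$ and $\mu_0=\sum_{a\neq0}[e_a]\leq M$. The irreducibility of $X$ enters through the next lemma. The second half of its proof follows ideas of Verbitsky \cite{ver2}.

\begin{lem}\label{lem:M}
The form $M$ is positive definite.
\end{lem}
\begin{proof}
The kernel of $M$ is parallel, so it is the sum of a subspace of $T_D$ and of some of the $T_{Z_i}$. The sum of all the $\ell(a,b)$ is the pullback of $\Theta_X$. By \eqref{eq:theta}, $M+\mu_0+\lambda(0,0)$ is positive definite. As $\lambda(0,0)=[\Theta_Y]$ vanishes on $T_D$, the form $M$ is positive definite on $T_D$.

Suppose that $M$ vanishes on $T_{Z_i}$. Then so do the $e_a$ with $a\neq0$. The normal bundle $\mathcal N$ of the immersion $Z_i\to X$ is therefore flat, hence trivial, and $H^1(\mathcal N)=0$. By Horikawa's existence theorem \cite{hor}, the immersion deforms in a smooth proper family $\mathcal Z$ over a ball, with characteristic map an isomorphism onto $H^0(\mathcal N)$. After shrinking the ball, $\mathcal Z\to X$ is a local isomorphism.

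The top powers of the K\"ahler forms $\omega_I$ and $\omega_J$ have the same integral on $Z_i$, hence on every fibre. The fibres are complex for $I$, so by Wirtinger's inequality they are complex for $J$. Thus Lemma \ref{lem:foliation} applies to the fibres of $\mathcal Z$. Their variation fields are globally defined and harmonic on compact manifolds, hence parallel. So $b=0$, and the fibres define a nonzero proper parallel distribution on an open subset of $X$. This contradicts the irreducibility of the holonomy of $X$.
\end{proof}

\begin{prop}\label{prop:lower}
We have $\sum_{a\neq0}\rk[e_a]\geq\frac{4}{\pi^2}\,pm$.
\end{prop}
\begin{proof}
For $z\in N_0$ put $\gamma_a(z)=\sum_uA(u,ju,z)$, and let $\Gamma(a,b)$ be the harmonic representative of $\sum_z\gamma_a(z)\wedge\gamma_b(z)'$. The sums run through unitary bases of $N_a$ and $N_0$. Apply \eqref{eq:jacobi} to $(u,v,ju,jv)$ and sum over unitary bases of $N_a$ and $N_b$. Since $\gamma_b(z)'=-\gamma_b(jz)$ and $jN_b=N_{-b}$, we obtain
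\begin{equation}\label{eq:relation}
\lambda(a,b)-\lambda(a,-b)=\Gamma(a,b).
\end{equation}
By construction $\sum t_at_b\Gamma(a,b)\geq0$ for all real numbers $t_a$. By the Cauchy--Schwarz inequality, $\Gamma(a,a)\leq\rho_a[e_a]$.

We first claim that
\begin{equation}\label{eq:kernels}
\ker[e_a]=\ker\mu_a=\ker\mu_{2a}\qquad\text{for }a\neq0.
\end{equation}
Let $u\in\ker[e_a]$. Then $\Gamma(a,a)(u)=0$, and by semipositivity $\Gamma(a,b)(u)=0$ for all $b$. Evaluating at $u$ gives $\lambda(a,b)=\lambda(a,-b)=\lambda(a,b-a)$. As $a$ generates $\Z/p$, all the $\lambda(a,b)(u)$ are equal to $\lambda(a,-a)(u)=0$. Together with $\mu_a\geq[e_a]$, this proves the first equality. Next, \eqref{eq:relation} gives $\mu_{2a}\geq\lambda(a,a)\geq[e_a]$, so $\ker\mu_{2a}\subset\ker\mu_a$. Since $2$ has finite order in $(\Z/p)^*$, equality holds.

Let $B(x)=\{x\}^2-\{x\}+\frac16$. Let $\psi(x)=\{x\}-\frac12$ for $x\notin\Z$ and $\psi(x)=0$ for $x\in\Z$. If $x+y+z\in\Z$ and $x,y,z$ are not all integers, then
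\[\psi(x)\psi(y)+\psi(y)\psi(z)+\psi(z)\psi(x)=-\tfrac12\big(B(x)+B(y)+B(z)\big).\]
Indeed $\psi^2=B+\frac1{12}$ outside $\Z$. If none of $x,y,z$ is an integer, then $\psi(x)+\psi(y)+\psi(z)=\pm\frac12$ and we square this equation. If $z\in\Z$, both sides equal $-B(x)-\frac1{12}$.

Fix $t\neq0$ in $\Z/p$ and put $t_a=\psi(ta/p)$, an odd function of $a$. By \eqref{eq:relation} and the symmetry of $\lambda$ in $(a,b,-a-b)$,
\begin{equation}\label{eq:bernoulli}
0\leq\sum_{a,b}t_at_b\Gamma(a,b)=2\sum_{a,b}t_at_b\lambda(a,b)=-\sum_aB(ta/p)\,\mu_a.
\end{equation}
So $G(t)=\sum_aB(ta/p)\mu_a$ satisfies $G(t)\leq0$ for $t\neq0$, while $G(0)=(M+\mu_0)/6$. For $b\neq0$ it follows that
\[\frac1p\sum_{t\in\Z/p}\Big(1+\cos\frac{2\pi tb}{p}\Big)G(t)\leq\frac{M+\mu_0}{3p}.\]
Insert the Fourier series $B(x)=\sum_{k\neq0}e^{2\pi ikx}/(2\pi^2k^2)$. The left hand side becomes the sum of $\mu_a/(2\pi^2k^2)$ over the pairs $(a,k)$ with $ka=0$ or $ka=b$ in $\Z/p$. All these terms are semipositive. Those with $a=0$ add up to $\mu_0/6\geq\mu_0/(3p)$. Of the others we keep only those with $k=\pm2^s$, and we get
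\[\nu_b:=\frac1{\pi^2}\sum_{s\geq0}4^{-s}\mu_{b/2^s}\leq\frac{M}{3p}.\]

By \eqref{eq:kernels} we have $\rk\nu_b=\rk[e_b]$. By Lemma \ref{lem:M} we can consider the $m$ eigenvalues of $\nu_b$ with respect to $M$. They lie in $[0,\frac1{3p}]$, so their sum is at most $\rk[e_b]/(3p)$. Finally $\sum_{b\neq0}\nu_b=\frac{4}{3\pi^2}M$. Taking traces with respect to $M$ gives the result.
\end{proof}

The identity in \eqref{eq:bernoulli} is an analogue of the very strange formula for automorphisms of simple Lie algebras \cite[Chapter 12]{kac}.

\begin{proof}[Proof of Theorem \ref{thm:main}, part 1]
We may assume $\dim F=2m>0$. Multiplication by $2$ permutes the nonzero elements of $\Z/p$. So Propositions \ref{prop:upper} and \ref{prop:lower}, together with \eqref{eq:rank}, give
\[2\codim F=\sum_{a\neq0}2\rho_{2a}\geq\sum_{a\neq0}\rk[e_a]\geq\frac{4pm}{\pi^2}=\frac{2p}{\pi^2}\dim F.\]
If $\pi_1(F)$ is finite, then $D$ is a point and the factor $2$ on the left can be dropped.
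\end{proof}

\section{An equivariant Hitchin--Sawon formula}\label{sec:hs}

We first prove an identity for Lie algebras. The function $\mathcal J$ and the operator $r$ below belong to the theory of dynamical $r$-matrices of Alekseev and Meinrenken \cite{am} and Etingof and Schiffmann \cite{es}. The identity is a contracted form of their dynamical Yang--Baxter equation. We include a proof, because we need one that uses only contractions of tensors.

Let $\mathfrak g$ be a complex Lie algebra with an invariant nondegenerate symmetric form, and let $\gamma$ be an orthogonal automorphism of finite order. Let $\mathfrak k$ be the fixed subalgebra and let $\Delta$ be its Laplacian. Define a formal function of $x\in\mathfrak k$ by
\[\mathcal J(x)={\det}_{\mathfrak k}\left(\frac{\sinh(\ad x/2)}{\ad x/2}\right)^{1/2}{\det}_{\mathfrak k^\perp}\left(\frac{1-\gamma\,e^{\ad x}}{1-\gamma}\right)^{1/2}.\]
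Put $C(u,v,w)=([u,v],w)$. For endomorphisms $P_1,P_2,P_3$ of $\mathfrak g$ and an orthonormal basis $e_i$, put
\[\vartheta(P_1,P_2,P_3)=\sum_{i,k,l}C(P_1e_i,P_2e_k,P_3e_l)\,C(e_i,e_k,e_l).\]

\begin{lem}\label{lem:lie}
We have $\Delta\mathcal J=-\frac1{24}\vartheta(1,1,1)\,\mathcal J$.
\end{lem}
\begin{proof}
For a root of unity $\omega$ let $\epsilon_\omega(z)=1/z$ if $\omega=1$ and $\epsilon_\omega(z)=0$ otherwise. The function
\[f_\omega(z)=\frac12\,\frac{\omega e^z+1}{\omega e^z-1}-\epsilon_\omega(z)\]
is regular at $0$, and $f_{\omega^{-1}}(-z)=-f_\omega(z)$. Let $r=r(x)$ be the operator equal to $f_\omega(\ad x)$ on the $\omega$-eigenspace of $\gamma$. It is skew and commutes with $\gamma$. The derivative of $\log\mathcal J$ in the direction $y\in\mathfrak k$ is $\frac12\tr(r\circ\ad y)$. Hence the gradient of $\log\mathcal J$ is $\frac12\sum[re_i,e_i]\in\mathfrak k$.

Write the Jacobi identity as $([a,b],[c,d])=([a,c],[b,d])-([a,d],[b,c])$. Since $r$ is skew, it gives
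\begin{equation}\label{eq:grad}
(\nabla\log\mathcal J,\nabla\log\mathcal J)=\tfrac12\vartheta(r,r,1).
\end{equation}

Consider a family $H$ of power series in $z_1,z_2,z_3$, indexed by triples of eigenvalues $(\omega_1,\omega_2,\omega_3)$. It acts on $\mathfrak g^{\otimes3}$, with $z_i$ acting as $\ad x$ on the $i$-th factor. This defines $\vartheta[H]$ by linearity. The form $C$ is invariant under $\gamma$ and, by the Jacobi identity, under $\ad x$. So $\vartheta[H]$ depends only on the restriction of $H$ to
\[\omega_1\omega_2\omega_3=1,\qquad z_1+z_2+z_3=0.\]
It is also unchanged by permutations of the three indices. We write $f_i=f_{\omega_i}(z_i)$ and $\epsilon_i=\epsilon_{\omega_i}(z_i)$.

Let $y$ run through an orthonormal basis of $\mathfrak k$. Then $\Delta\log\mathcal J=\frac12\sum_y\tr(\partial_yr\circ\ad y)$. With $\Pi_\omega$ the projection on the $\omega$-eigenspace, we have
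\[\sum_y\tr\big(\Pi_\omega(\ad x)^s\ad y\,(\ad x)^t\ad y\big)=-\vartheta\big(\Pi_{\omega^{-1}}(-\ad x)^s,\Pi_\omega(\ad x)^t,\Pi_1\big).\]
Summing over the monomials of $f_\omega$, we find $\Delta\log\mathcal J=-\frac12\vartheta[H]$, where $H=(f_1+f_2)/(z_1+z_2)$ if $\omega_1\omega_2=\omega_3=1$ and $H=0$ otherwise. On the locus above, $-H=(f_1+f_2)\epsilon_3$. Adding \eqref{eq:grad} and symmetrizing, we get
\[\frac{\Delta\mathcal J}{\mathcal J}=\frac12\vartheta\big[f_1f_2+(f_1+f_2)\epsilon_3\big]=\frac16\vartheta\Big[\sum_{i<k}(f_i+\epsilon_i)(f_k+\epsilon_k)-\sum_{i<k}\epsilon_i\epsilon_k\Big].\]
The first sum equals $-\frac14$, by the addition formula for $\coth$. The second sum vanishes. Indeed, either at most one $\omega_i$ equals $1$, or all three do and the sum is $(z_1+z_2+z_3)/(z_1z_2z_3)$.
\end{proof}

Let now $\varphi$ be a symplectic automorphism of any finite order, and let $F$ be a component of $X^\varphi$ of dimension $2m$. Let $\Lambda$ be the contraction with the dual of $\sigma|_F$, normalized so that it forms an $\mathfrak{sl}_2$-pair with multiplication by $\sigma$. This pair and its complex conjugate commute with each other and with the Laplacian, so they act on $H^*(F,\mathbb C)$, see \cite{fuj}.

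\begin{prop}\label{prop:eigen}
There is $\kappa>0$, depending only on $(X,\sigma)$, such that
\[\Lambda\tau_F=\kappa\,\sbar\,\tau_F\]
for all $\varphi$ and $F$.
\end{prop}
\begin{proof}
We use Kapranov's description of $T_X[-1]$ as a Lie algebra \cite{kap}. Regard $T_X|_F$ as a purely odd bundle, and extend scalars to the supercommutative algebra of $(0,*)$-forms on $F$. Then $\sigma$ is an even supersymmetric form and $A$ is an even superalternating trilinear form $C$. Equation \eqref{eq:jacobi} is the Jacobi identity, up to an exact term. The automorphism $\gamma=d\varphi$ preserves these data, and $\mathfrak k=T_F$.

Polynomial functions on $\mathfrak k$ are now the differential forms on $F$, and $\Delta$ is a universal nonzero multiple of $\Lambda$. The operator $\ad x$ is a universal nonzero multiple of the curvature of $T_X|_F$. Traces become supertraces, which changes the exponents in $\mathcal J$ from $\frac12$ to $-\frac12$. As $c_1(F)=0$, the form $\mathcal J$ represents $\tau_F$ after a universal rescaling of $x$.

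In each degree, the proof of Lemma \ref{lem:lie} is a finite computation with contractions of $C$, the bilinear form, its dual and $\gamma$. It therefore remains valid with the Koszul sign rule. Each use of the Jacobi identity produces an error term which is a contraction of \eqref{eq:jacobi} with $\dbar$-closed tensors, hence exact.

Finally $\vartheta(1,1,1)$ is a universal multiple of $\Theta_X|_F$. By \eqref{eq:theta} we get $\Lambda\tau_F=\kappa\sbar\tau_F$, with $\kappa$ independent of $\varphi$ and $F$. For $\varphi=Id$ the lowest term of this identity is $\Lambda c_2(X)=24\kappa\sbar$. Since $\int_Xc_2(X)(\sigma\sbar)^{n-1}>0$ by \cite{hs}, we have $\kappa>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hs}]
Let $\tau_k$ be the component of $\tau_F$ in $H^{k,k}(F)$, and put $I_l=\int_F\tau_{2l}(\sigma\sbar)^{m-l}$. For a class $\beta$ of holomorphic degree $2l$, the $\mathfrak{sl}_2$ relations give
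\[(\Lambda\beta)\,\sigma^{m-l+1}=l(m-l+1)\,\beta\,\sigma^{m-l}.\]
By Proposition \ref{prop:eigen} we get $l(m-l+1)I_l=\kappa I_{l-1}$. Hence $I_l/(m-l)!^2=\binom ml\kappa^lI_0/m!^2$. These are the coefficients of $t^{2m-2l}$ on the two sides of the formula.
\end{proof}

\begin{ex}
Let $\varphi$ be a natural symplectic involution of the Hilbert square of a K3 surface, and let $F$ be the fixed K3 surface. Normalize $\sigma$ so that $\sigma+\sbar$ has Beauville--Bogomolov square $1$. Then $\kappa=5/2$ and $\int_Fe^{\sigma+\sbar}=1$. Here $\tau_F=1+c_2(F)/24+c_2(N)/8$, so Theorem \ref{thm:hs} gives $c_2(N)=12$. This agrees with the Lefschetz formula $3=\frac{28}{16}+\frac14\big(2+\frac{c_2(N)}{4}\big)$ for the fixed locus described in \cite{mon}.
\end{ex}

\section{Volume of a fixed component}\label{sec:vol}

We rescale $\sigma$ so that $\kappa=1$. For a component $F$ of $X^\varphi$, of dimension $2m$, we put
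\[\Phi(F)=\frac{1}{m!^2}\int_F(\sigma\sbar)^m=\int_F\tau_F.\]
The second equality is Theorem \ref{thm:hs} at $t=0$. The first expression shows that $\Phi(F)$ is positive, and that it does not change when $\varphi$ is replaced by another generator of $\langle\varphi\rangle$. We will use one generator to bound it from above and another to bound it from below.

For $\varphi=Id$ the next lemma, and the decomposition used in its proof, are due to Jiang \cite{jiang}.

\begin{lem}\label{lem:square}
We have $\int_F\tau_F^2\geq(m+1)\Phi(F)$.
\end{lem}
\begin{proof}
We work with harmonic forms, on which $J$ acts. Define an antilinear map $\iota$ on $\bigoplus H^{k,k}(F)$ by $\iota\beta=(-1)^kJ\overline\beta$ for $\beta\in H^{k,k}$. It commutes with multiplication by $\sigma\sbar$. The class $\tau_k$ is $J$-invariant. Since $N$ is self-dual, $\tau_k$ is $i^k$ times a real class. Hence $\iota\tau_F=\tau_F$, and by Proposition \ref{prop:eigen} and its conjugate, $\tau_F$ solves the equations
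\[\Lambda\beta=\sbar\beta,\qquad\overline\Lambda\beta=\sigma\beta.\]

The lowest component of any solution is killed by $\Lambda$ and $\overline\Lambda$. Conversely, let $\alpha\in H^{k,k}$ be a nonzero class killed by both. Then $d=m-k\geq0$, $\sigma^{d+1}\alpha=\sbar^{d+1}\alpha=0$ and $\Lambda(\sigma^s\alpha)=s(d-s+1)\sigma^{s-1}\alpha$. Therefore $\alpha S_d$ is a solution, where
\[S_d=\sum_{s=0}^d\frac{(d-s)!}{d!\,s!}(\sigma\sbar)^s.\]
Subtracting such solutions one at a time, we obtain $\tau_F=\sum_{k=0}^m\alpha_kS_{m-k}$. Here $\alpha_0=1$, and each $\alpha_k\in H^{k,k}$ is fixed by $\iota$ and killed by $\Lambda$ and $\overline\Lambda$. The summands are orthogonal, because $\sigma^{m-k+1}\alpha_k=0$. Hence
\[\int_F\tau_F^2=\sum_{k=0}^m\frac{m-k+1}{(m-k)!^2}\int_F\alpha_k^2\,(\sigma\sbar)^{m-k}.\]

The term $k=0$ equals $(m+1)\Phi(F)$. We check that the others are nonnegative. At a point, the $(k,0)$-forms $\beta$ killed by $\Lambda$ form an irreducible $Sp(m)$-module. So $\beta\wedge J\overline\beta\wedge\sigma^{m-k}=c_k|\beta|^2\sigma^m$ for a constant $c_k$. Taking the tensor product with the conjugate module gives
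\[\alpha_k\wedge J\overline{\alpha_k}\wedge(\sigma\sbar)^{m-k}=(-1)^k|c_k|^2|\alpha_k|^2(\sigma\sbar)^m,\]
where the sign comes from exchanging two forms of degree $k$. As $J\overline{\alpha_k}=(-1)^k\alpha_k$, the claim follows.
\end{proof}

From now on $\varphi$ has odd prime order $p$.

\begin{prop}\label{prop:volup}
We have $\Phi(F)\leq\frac{n+1}{m+1}\,p^{\codim F/(p-1)}$.
\end{prop}
\begin{proof}
The automorphism $\varphi$ acts trivially on $H^*(X,\mathcal O_X)=\mathbb C[\sbar]/(\sbar^{n+1})$. The holomorphic Lefschetz formula \cite{as} therefore reads
\[n+1=\sum_{F'\subset X^\varphi}\frac{1}{\det_{N'}(1-\varphi)}\int_{F'}\tau_{F'}^2,\]
where $N'$ is the normal bundle of $F'$. The determinants are positive, since the eigenvalues come in conjugate pairs. By Lemma \ref{lem:square} all the summands are positive, and
\[(m+1)\Phi(F)\leq(n+1){\det}_N(1-\varphi).\]
The same inequality holds for $\varphi^t$ with $1\leq t\leq p-1$. We take the geometric mean and use $\prod_t\det_N(1-\varphi^t)=p^{\codim F}$.
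\end{proof}

\begin{prop}\label{prop:vollow}
If $a\neq0$ and $N_a\neq0$, then
\[\Phi(F)\geq\Big(\frac{p}{2\pi}\Big)^{2m}\binom{\rho_a+2m-1}{m}^{-1}(-1)^m\int_Fs_{2m}(N_a).\]
\end{prop}
\begin{proof}
After replacing $\varphi$ by a power we may assume $a=1$. We write $\rho=\rho_1$. Let $\Xi_b$ be the normalized curvature of $N_b$ and let $\theta_b=2\pi b/p$. Each Chern root $y$ of $N_b$, together with the root $-y$ of $N_{-b}$, contributes the factor $\sin(\theta_b/2)/\sin((\theta_b-iy)/2)$ to \eqref{eq:tau}. By Euler's product formula, $\tau_F$ is the limit as $L\to\infty$ of
\[\prod_{k=1}^{L}\det\Big(1-\frac{i\,\Xi_0}{2\pi k}\Big)^{-1}\ \prod_{b=1}^{(p-1)/2}\ \prod_{|k|\leq L}\det\Big(1-\frac{i\,\Xi_b}{\theta_b+2\pi k}\Big)^{-1}.\]
It suffices to bound the top degree part of this form, at each point and for each $L$.

Apply \eqref{eq:gauss} to every factor, using independent Gaussian vectors. Let $v\in N_1$ be the vector attached to the factor with $b=1$ and $k=0$, and put $t=p/2\pi$. By \eqref{eq:delta}, the top degree part is $\mathbb E\,\delta(t\eta_v+\omega)\vol$. Here $\omega$ is a random real $2$-form, invariant under $I$ and $J$ and independent of $v$.

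Write $v=\sqrt s\,u$ with $|u|=1$. Then $s$ is independent of $u$ and has density $s^{\rho-1}e^{-s}/(\rho-1)!$. Fix $u$ and $\omega$. The function $\delta(ts\,\eta_u+\omega)$ is a polynomial in $s$ of degree at most $2m$, nonnegative on all of $\mathbb R$. Its coefficient of $s^{2m}$ is $t^{2m}\delta(\eta_u)$. If this coefficient is not zero, the polynomial equals $t^{2m}\delta(\eta_u)|P(s)|^2$, with $P$ monic of degree $m$.

Among monic polynomials of degree $m$, the Laguerre polynomial minimizes $\mathbb E|P(s)|^2$, and the minimum is $m!\,(\rho+m-1)!/(\rho-1)!$. On the other hand $\mathbb E\,s^{2m}=(\rho+2m-1)!/(\rho-1)!$. The ratio of these two numbers is $\binom{\rho+2m-1}{m}^{-1}$. Therefore
\[\mathbb E\,\delta(t\eta_v+\omega)\geq t^{2m}\binom{\rho+2m-1}{m}^{-1}\mathbb E\,\delta(\eta_v).\]
Integrating over $F$ and letting $L\to\infty$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, part 2]
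Let $F$ be a \hk manifold of dimension $2m>0$. We may assume $\codim F\leq2m(p-1)$, since otherwise there is nothing to prove. Then $n+1\leq p(m+1)$.

Each $[e_a]$ has rank at most $m$. By Proposition \ref{prop:lower}, at least $4p/\pi^2>2p/5$ of the bundles $N_a$ with $a\neq0$ are not flat. Their ranks add up to less than $2mp$, so one of them has $\rho_a<5m$. For this bundle
\[\binom{\rho_a+2m-1}{m}\leq\binom{7m}{m}\leq(7e)^m.\]
By Theorem \ref{thm:segre}, the number $(-1)^m\int_Fs_{2m}(N_a)$ is a positive integer. As $2\pi\sqrt{7e}<28$, Propositions \ref{prop:vollow} and \ref{prop:volup} give
\[\Big(\frac{p}{28}\Big)^{2m}\leq\Phi(F)\leq p^{\,1+\codim F/(p-1)}.\]
Taking logarithms in base $p$, we obtain $\codim F\geq(p-1)\big((1-\varepsilon_p)\dim F-1\big)$. Adding $\dim F$ gives $\dim X\geq p\big((1-\varepsilon_p)\dim F-1\big)$, which is the last assertion.
\end{proof}

\end{document}
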